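\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{ddist}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}

\title{Binomial Voting Lives Up to Expectation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\emph{Binomial voting} is a scoring rule that performs well under an unknown distribution of utilities. Gonczarowski, Kehne, Procaccia, Schiffer, and Zhang showed that if the distribution has median $\nu$, the rule attains a $\frac{\nu}{2}$ fraction of the optimal expected welfare and, in large elections, nearly that fraction of the optimal \emph{expected distortion}. We prove both guarantees in one paragraph, by counting approvals. The proof needs no concentration inequality, and it gives the full factor $\frac{\nu}{2}$ for expected distortion in elections of every size. Three more lines improve the welfare factor to $\frac{\nu}{1+\nu}$, which is tight for this rule.
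\end{abstract}

\section{Introduction}

A ranked ballot tells us which of two alternatives a voter prefers, but not by how much. A rule that sees only rankings may therefore miss the alternative with the largest sum of utilities, or \emph{social welfare}. The literature on \emph{distortion} asks how much welfare is lost in this way.

\citet{GKPSZ23} pose an average-case version of the question. The rankings are arbitrary, but the utilities behind them are drawn from a distribution on $[0,1]$ that the rule does not know. Their main result is that a single rule, \emph{binomial voting}, has welfare and distortion guarantees governed by the median of this distribution.

Their route to the distortion guarantee has three stages. They first compare binomial voting with the rule that maximizes expected welfare. They then compare that rule with the one that maximizes expected distortion, using Hoeffding's inequality when there are many voters, and Chebyshev's inequality together with a law of the iterated logarithm when there are many alternatives. Finally, they compose the two comparisons. Our goal is to \textbf{obtain both guarantees directly from one elementary count.}

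\subsection{Our Results}

Section~\ref{sec:bin} contains the proof of the main theorem (Theorem~\ref{thm:main}). For every distribution with largest median $\nu$, and any numbers of voters and alternatives, binomial voting is within a factor $\frac{\nu}{2}$ of optimal for both expected welfare and expected distortion. This contains Theorem~5.7 and Corollary~5.8 of \citet{GKPSZ23},\footnote{Numbers refer to the arXiv version of their paper.} and it removes from the latter the error term, the size requirements, and the smoothness assumption. The proof uses only inverse transform sampling and linearity of expectation. The same count yields the tight welfare factor $\frac{\nu}{1+\nu}$ and extends to other quantiles.

The comparison between the two optimal rules (their Theorem~4.2) is thus no longer needed for binomial voting. It is a principal result in its own right, however, so in Section~\ref{sec:transfer} we give it a short proof as well. One pointwise inequality handles many voters and many alternatives together, and it also applies to rules that maximize expected welfare only approximately.

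\subsection{Related Work}

Distortion was introduced by \citet{PR06}; \citet{AFSV21} survey the area. On the average-case side, \citet{BCHL+15} show that expected welfare is maximized by the scoring rule whose scores are the expected order statistics of the utilities. \citet{AM26} study optimal scoring rules for other welfare functions.

The closest work is of course that of \citet{GKPSZ23}, and several of our ingredients appear there. They threshold utilities at the median, average the scores, and record the resulting bound on welfare (Appendix~J and Corollary~M.2). They also use the fact that welfare never exceeds the number of voters, but only in a preliminary estimate for the welfare-maximizing rule (Lemma~F.1). \citet{CF23} remark that binomial voting is essentially the optimal rule of \citet{BCHL+15} for fair Bernoulli utilities. We turn this remark into a coupling, which replaces the order-statistic lemma and the summation of binomial coefficients in the welfare proof. The larger saving comes from applying the bound on welfare to binomial voting itself, which eliminates the second and third stages altogether.

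\section{Model and Preliminaries}
\label{sec:model}

There are $n$ voters and $m$ alternatives. A \emph{preference profile} $\bsigma$ lists one ranking of the alternatives per voter, and a \emph{voting rule} $f$ selects a winner $f(\bsigma)$. A \emph{scoring rule} gives an alternative $s_k$ points for each voter who ranks it $k$th, and selects an alternative with the most points. Ties may be broken in any way.

Let $\D$ be a distribution on $[0,1]$ with CDF $F$, mean $\mu$, and \emph{largest median} $\nu=\sup\{y \mid F(y)\le\frac12\}$. Given $\bsigma$, each voter $i$ independently takes $m$ i.i.d.\ samples from $\D$ and assigns them to the alternatives in decreasing order along her ranking. This determines her \emph{utility} $u_{ij}$ for each alternative $j$. All expectations are over these samples, with $\bsigma$ fixed.

\subsection{Expected Welfare and Expected Distortion}

The \emph{welfare} and the \emph{distributional distortion} of alternative $j$ are the random variables
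\[
  W_j=\sum_{i=1}^n u_{ij}
  \qquad\text{and}\qquad
  \dist(j)=\frac{W_j}{M},\quad\text{where } M=\max_{k}W_k .
\]
Larger distortion is better under this definition. When $M=0$, the ratio may be set to any fixed constant in $[0,1]$. Since $M\le n$,
\begin{equation}\label{eq:trivial}
  \frac{W_j}{n}\le \dist(j)\le 1 .
\end{equation}

A rule $f$ is an \emph{$\alpha$-EWMR} (expected-welfare-maximizing rule) for $\D$ if $\E[W_{f(\bsigma)}]\ge\alpha\max_j\E[W_j]$ for every $\bsigma$. It is an \emph{$\alpha$-EDMR} (expected-distortion-maximizing rule) for $\D$ if $\E[\dist(f(\bsigma))]\ge\alpha\max_j\E[\dist(j)]$ for every $\bsigma$. We drop $\alpha$ when it equals $1$.

\subsection{Uniform Draws}

Let $Q(p)=\sup\{y\mid F(y)\le p\}$ for $p\in[0,1)$, and $Q(1)=\lim_{p\uparrow1}Q(p)$. This \emph{quantile function} is nondecreasing, takes values in $[0,1]$, and has $Q(\frac12)=\nu$. If $U$ is uniform on $[0,1]$, then $Q(U)$ has distribution $\D$.\footnote{This is inverse transform sampling: for $U<1$ we have $U<F(y)\Rightarrow Q(U)\le y\Rightarrow U\le F(y)$.}

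We may therefore generate the utilities as follows. Voter $i$ makes $m$ independent uniform \emph{draws} from $[0,1]$ and assigns them in decreasing order along her ranking. If $U_{ij}$ is the draw assigned to $j$, then $u_{ij}=Q(U_{ij})$. We write $U_{[k]}$ for the $k$th largest of $m$ uniform draws.

\section{Distribution-Independent Guarantees}
\label{sec:bin}

\subsection{Binomial Voting}

\begin{definition}[\citealp{GKPSZ23}]
\emph{Binomial voting} is the scoring rule with $s_k=\sum_{\ell=k}^m\binom{m}{\ell}$.
\end{definition}

\begin{thm}\label{thm:main}
Let $\D$ be any distribution on $[0,1]$, with largest median $\nu$. For all $n$, $m$, and $\bsigma$, the winner $b$ of binomial voting satisfies
\[
  \E[\dist(b)]\ \ge\ \frac{\E[W_b]}{n}\ \ge\ \frac{\nu}{2}.
\]
In particular, binomial voting is both a $\frac{\nu}{2}$-EWMR and a $\frac{\nu}{2}$-EDMR for $\D$.
\end{thm}

\begin{proof}
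Say that voter $i$ \emph{approves} $j$ if $U_{ij}\ge\frac12$. She approves her $k$th choice exactly when at least $k$ of her $m$ draws are at least $\frac12$, which has probability $2^{-m}s_k$. So $b$ is an alternative with the largest expected number of approvals. The $m$ alternatives together expect $\frac{nm}{2}$ approvals, so $b$ expects at least $\frac n2$. Each approval carries utility at least $Q(\frac12)=\nu$, and hence $\E[W_b]\ge\frac{n\nu}{2}$. The rest is~\eqref{eq:trivial}, which also shows that no alternative has welfare above $n$ or distortion above $1$.
\end{proof}

This completes the proof of the main theorem; everything below is supplementary.

We have not yet used the fact that a voter who does \emph{not} approve an alternative values it at most $\nu$. Doing so improves the welfare guarantee, by a comparison modeled on the analysis of top-half approval in \citet[Theorem~5.4]{GKPSZ23}.

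\begin{thm}\label{thm:sharp}
Binomial voting is a $\frac{\nu}{1+\nu}$-EWMR for every $\D$ on $[0,1]$ with largest median $\nu$.
\end{thm}

\begin{proof}
Let $z_j$ be the expected number of approvals of $j$. We saw that $z_j\le z_b$, $n\le 2z_b$, and $\E[W_b]\ge\nu z_b$. The claim follows because every $j$ has
\[
  \E[W_j]\le z_j+\nu(n-z_j)=\nu n+(1-\nu)z_j\le(1+\nu)z_b. \qedhere
\]
\end{proof}

A distribution that is symmetric about $\frac12$ has $\nu\ge\frac12$, so on such distributions binomial voting matches the factor $\frac13$ known for top-half approval. The next result, proved in Appendix~\ref{app:tight}, shows that the analysis cannot be improved.

\begin{thm}\label{thm:tight}
For every $\nu\in(0,1]$ there is a distribution with largest median $\nu$ such that, for every $\alpha>\frac{\nu}{1+\nu}$, binomial voting fails to be an $\alpha$-EWMR for some $n$ and $m$.
\end{thm}

\subsection{Other Quantiles}

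The proof of Theorem~\ref{thm:main} bounds $Q$ from below by a function with a single step. Any other lower bound works equally well.

\begin{thm}\label{thm:general}
Let $g$ be measurable with $0\le g\le Q$, and let $\beta=\int_0^1g(x)\,dx$. The scoring rule with $s_k=\E[g(U_{[k]})]$ is both a $\beta$-EWMR and a $\beta$-EDMR.
\end{thm}

\begin{proof}
The score of $j$ is $\sum_i\E[g(U_{ij})]\le\E[W_j]$. Sorting does not change a sum, so the scores add up to $nm\beta$, and the winner's score is at least $n\beta$. Now apply~\eqref{eq:trivial}.
\end{proof}

Taking $g=Q(p)\mathbf 1_{[p,1)}$ gives the single-quantile rule of \citet[Corollary~5.9]{GKPSZ23}, up to scaling of the scores, with $\beta=(1-p)Q(p)$. Taking $g=\sum_{t=1}^TQ(p_t)\mathbf 1_{[p_t,p_{t+1})}$, where $p_1<\dots<p_T\le p_{T+1}=1$, gives their generalized binomial voting (Theorem~5.11), with $\beta=\sum_tQ(p_t)(p_{t+1}-p_t)$. Both welfare guarantees thus hold for expected distortion too.

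\section{From Expected Welfare to Expected Distortion}
\label{sec:transfer}

We now ask when an arbitrary rule with good expected welfare also has good expected distortion. Observation~5.1 of \citet{GKPSZ23}, which is the third stage of their argument, states without proof that a $\beta$-EWMR is a $\beta\gamma$-EDMR whenever an EWMR is a $\gamma$-EDMR. In this generality the statement fails.

To see this, take $n=1$ and $m=2$, and let $\D$ be an equal mixture of a point mass at $1$ and the uniform distribution. The voter's first choice is optimal for both objectives, so $\gamma=1$. Conditioning on whether two, one, or none of her samples come from the point mass, her first and second choices have expected welfare
\[
  \tfrac14+\tfrac12+\tfrac14\cdot\tfrac23=\tfrac{11}{12}
  \qquad\text{and}\qquad
  \tfrac14+\tfrac12\cdot\tfrac12+\tfrac14\cdot\tfrac13=\tfrac{7}{12}.
\]
Selecting her second choice is therefore a $\frac7{11}$-EWMR. Yet its expected distortion is only $\frac14+\frac12\cdot\frac12+\frac14\cdot\frac12=\frac58<\frac7{11}$.

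Theorem~\ref{thm:main} does not use this observation, so their conclusion about binomial voting stands. For general rules, the transfer is valid up to an error that vanishes in large elections. Let $v_m=\max_k\Var\bigl(Q(U_{[k]})\bigr)$ be the largest variance of a single utility. We assume $\mu>0$, as otherwise all utilities are zero and every rule is optimal.

\begin{thm}\label{thm:transfer}
For all $n$, $m$, and $\beta\in[0,1]$, every $\beta$-EWMR is a $\bigl(\beta-\mu^{-2}\sqrt{v_m/n}\bigr)$-EDMR. Moreover, $v_m\le\frac14$, and if $Q$ is continuous then $v_m\to0$ as $m\to\infty$.
\end{thm}

The proof is in Appendix~\ref{app:transfer}. Two alternatives share the denominator $M$, so the gap between their distortions is controlled by the fluctuations of their own two welfares. There is no need to control the other alternatives or to estimate any tail probability.

\begin{cor}\label{cor:transfer}
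Fix $\D$ and $\epsilon>0$. If $n\ge 1/(4\epsilon^2\mu^4)$, then for every $m$, every $\beta$-EWMR is a $(\beta-\epsilon)$-EDMR. If $F$ is continuous and strictly increasing on $[0,1]$, there is an $m_0$ such that the same holds for all $m\ge m_0$ and every $n$.
\end{cor}

\begin{proof}
In the first case use $v_m\le\frac14$. In the second, $Q=F^{-1}$ is continuous, so $v_m\le\epsilon^2\mu^4$ for all large $m$.
\end{proof}

The case $\beta=1$ gives both parts of Theorem~4.2 of \citet{GKPSZ23}, whose second part assumes that $F$ has a continuous positive derivative. The case $\beta=\frac{\nu}{1+\nu}$, together with Theorem~\ref{thm:sharp}, shows that binomial voting is a $\bigl(\frac{\nu}{1+\nu}-\epsilon\bigr)$-EDMR in large elections.

\section{Discussion}

\subsection{Limitations}

Our proof of Theorem~\ref{thm:main} relies on an absolute lower bound for welfare. It therefore does not carry the sharper factor $\frac{\nu}{1+\nu}$ over to expected distortion, and we do not know whether that factor holds in elections of every size. Also, Theorem~\ref{thm:tight} concerns binomial voting only, and leaves open whether another distribution-independent rule does better.

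\subsection{Extensions}

Expected welfare depends only on the law of each voter's own utilities, and~\eqref{eq:trivial} holds pointwise. Theorem~\ref{thm:main} thus remains true when different voters' samples are arbitrarily correlated. It also remains true when each voter has her own distribution on $[0,1]$, provided that each has largest median at least $\nu$.

\appendix

\section{Proof of Theorem~\ref{thm:tight}}
\label{app:tight}

Both appendices use the standard fact that $U_{[k]}$ has the $\mathrm{Beta}(m+1-k,k)$ distribution \citep{DN03}, so that
\begin{equation}\label{eq:beta}
  \E[U_{[k]}]=1-\frac{k}{m+1},
  \qquad
  \Var(U_{[k]})=\frac{k(m+1-k)}{(m+1)^2(m+2)}\le\frac1{4m}.
\end{equation}

Let $\D$ take the values $0,\nu,1$ with probabilities $\frac14,\frac12,\frac14$. Then $Q$ equals $0$ on $[0,\frac14)$, $\nu$ on $[\frac14,\frac34)$, and $1$ on $[\frac34,1]$. In particular, the largest median is $\nu$.

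Fix an integer $t\ge1$, let $m$ be a multiple of $8$, and form $2t+1$ blocks of $m-2$ voters. In $t+1$ of the blocks, alternative $1$ is ranked in position $\frac{3m}{8}$ and alternative $2$ in position $\frac{5m}{8}$. In the other $t$ blocks, alternative $1$ is last and alternative $2$ is first. Within each block, the remaining alternatives fill the free positions in the $m-2$ cyclic shifts of a fixed order. These alternatives have equal scores, so each expects at most $\frac{nm}{2(m-2)}$ approvals.

Let $m\to\infty$. By~\eqref{eq:beta}, the draws in positions $1,\frac{3m}{8},\frac{5m}{8},m$ converge in probability to $1,\frac58,\frac38,0$. The expected fraction of approving voters therefore tends to $\frac{t+1}{2t+1}>\frac12$ for alternative $1$ and to $\frac{t}{2t+1}$ for alternative $2$, while for the others it is at most $\frac12+o(1)$. So alternative $1$ is the unique winner for large $m$. However,
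\[
  \frac{\E[W_1]}{\E[W_2]}\longrightarrow\frac{(t+1)\nu}{(t+1)\nu+t},
\]
and this limit is below any given $\alpha>\frac{\nu}{1+\nu}$ once $t$ is large. \qed

\section{Proof of Theorem~\ref{thm:transfer}}
\label{app:transfer}

Write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:pointwise}
For any alternatives $a$ and $b$, any $w>0$, and any $\beta\in[0,1]$,
\[
  \beta\dist(a)-\dist(b)\le\frac{(W_a-w)^++(\beta w-W_b)^+}{w}.
\]
\end{lemma}

\begin{proof}
If $\beta W_a\le W_b$, which includes the case $M=0$, the left side is at most $0$. Otherwise, with $Y=\max\{W_a,w\}=w+(W_a-w)^+$,
\[
  \frac{\beta W_a-W_b}{M}\le\beta-\frac{W_b}{W_a}\le\frac{\beta Y-W_b}{Y}\le\frac{\beta Y-W_b}{w}
  =\frac{\beta(W_a-w)^++(\beta w-W_b)}{w}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Fix $\bsigma$. Let $b$ be the winner under a $\beta$-EWMR, let $a$ maximize expected distortion, and put $w=\max_j\E[W_j]$. The expected welfares add up to $nm\mu$, so $w\ge n\mu$. By~\eqref{eq:trivial}, it follows that $\E[\dist(a)]\ge\mu$.

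Each $W_j$ is a sum of $n$ independent utilities, so $\Var(W_j)\le nv_m$. The positive and negative parts of $W_j-\E[W_j]$ therefore each have mean $\frac12\E\bigl|W_j-\E[W_j]\bigr|\le\frac12\sqrt{nv_m}$. Since $\E[W_a]\le w$ and $\E[W_b]\ge\beta w$, taking expectations in Lemma~\ref{lem:pointwise} gives
\[
  \beta\E[\dist(a)]-\E[\dist(b)]\le\frac{\sqrt{nv_m}}{w}\le\frac{\sqrt{v_m/n}}{\mu}\le\frac{\sqrt{v_m/n}}{\mu^2}\,\E[\dist(a)].
\]
This is the first claim.

Any random variable in $[0,1]$ has variance at most $\frac14$, so $v_m\le\frac14$. Finally, suppose that $Q$ is continuous, and hence uniformly continuous. \citet[Lemma~F.2]{GKPSZ23} also start from uniform continuity; we finish as in Bernstein's proof of the Weierstrass approximation theorem. Given $\delta>0$, choose $\eta>0$ such that $|Q(x)-Q(y)|\le\delta$ whenever $|x-y|\le\eta$. Then $(Q(x)-Q(y))^2\le\delta^2+(x-y)^2/\eta^2$ for all $x,y\in[0,1]$. By~\eqref{eq:beta}, for every $k$,
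\[
  \Var\bigl(Q(U_{[k]})\bigr)\le\E\Bigl[\bigl(Q(U_{[k]})-Q(\E[U_{[k]}])\bigr)^2\Bigr]\le\delta^2+\frac{1}{4m\eta^2}.
\]
As $\delta$ was arbitrary, $v_m\to0$.
\end{proof}

\end{document}
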